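\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
\newcommand{\QBF}{\textup{\textsc{3-QBF}}}
\newcommand{\makermaker}[1]{\textup{\textsc{MakerMaker}(#1)}}
\newcommand{\dem}{\operatorname{dem}}

\title{Maker-Maker games on 3-uniform hypergraphs\\ are \PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maker-Maker game, two players alternately pick vertices of a hypergraph, and the first to own an entire edge wins. Deciding whether the first player can force a win is easy for edges of size at most 2 and \PSPACE-complete for edges of size 4. For edges of size 3, Galliot and S\'enizergues proved hardness for positions in which one round has already been played, and left open the game played from the empty board. We prove that this game is \PSPACE-complete on 3-uniform hypergraphs, which completes the classification of Maker-Maker games by rank. The result holds even for hypergraphs of maximum degree 4 in which the deletion of a single edge gives the second player a pairing strategy.
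\end{abstract}

\section{Introduction}

\textbf{Positional games.} In a positional game, two players alternately take possession of the vertices of a hypergraph. Under the \emph{Maker-Maker} convention of Hales and Jewett \cite{HJ}, which generalizes Tic-Tac-Toe, they race to own all the vertices of an edge. By strategy stealing, perfect play ends in a first player win or in a draw. Under the \emph{Maker-Breaker} convention, only one player tries to own an edge, and the other tries to stop him.

The complexity of these games is usually classified by the \emph{rank}, which is the largest size of an edge. For Maker-Breaker games, \PSPACE-completeness was proved in rank 11 by Schaefer \cite{Sch}, in rank 6 by Rahman and Watson \cite{RW}, in rank 5 by Koepke \cite{Koe} and in rank 4 by Galliot \cite{Gal}. Rank 3 is solvable in polynomial time, by a theorem of Galliot, Gravier and Sivignon \cite{GGS}. Byskov \cite{Bys} showed that hardness carries over to Maker-Maker games at the cost of increasing the rank by one, and Oijid \cite{Oij} proved both conventions hard for bounded degree. Galliot and S\'enizergues \cite{GS4} then reached rank 4 for Maker-Maker games, and Galliot \cite{Gal} strengthened this to 4-uniform hypergraphs of bounded degree. Since rank 2 is trivial, only rank 3 remained open.

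\bigskip

\textbf{Edges of size 3.} The closest earlier result is due to Galliot and S\'enizergues \cite{GS}, who studied \emph{achievement positional games}, where each player has their own set of edges. They proved \PSPACE-completeness when the players share their edges of size 3 and each also has private edges of size 2 \cite[Theorem 4.7]{GS}. It follows that the 3-uniform Maker-Maker game is \PSPACE-complete if the first move of each player is prescribed \cite[Corollary 4.8]{GS}.

The prescribed moves need not be optimal, so this gives no lower bound for the game itself. In their reduction, the first player is kept in line because his opponent repeatedly threatens to win in two moves. On an empty board, he can take the vertex that supports such threats himself. He can also open in the middle of any gadget.

\bigskip

\textbf{Objectives and results.} We remove the prescribed moves: the Maker-Maker game is \PSPACE-complete on 3-uniform hypergraphs (Theorem \ref{thm:main}). To our knowledge, not even \textsf{NP}-hardness was known in rank 3. This fills the last cell of Table \ref{tab:results}. Unless $\textsf{P}=\PSPACE$, rank 3 is thus the only rank at which one convention is tractable and the other is not.

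\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
Rank & at most 2 & 3 & 4 or more\\\hline
Maker-Breaker & \textsf{P} (trivial) & \textsf{P} \cite{GGS} & \PSPACE-complete \cite{Gal}\\\hline
Maker-Maker & \textsf{P} (trivial) & \PSPACE-complete \textbf{[Th.~\ref{thm:main}]} & \PSPACE-complete \cite{GS4}\\\hline
\end{tabular}
\caption{Complexity of deciding whether the first player wins from the empty board.}\label{tab:results}
\end{table}

Our hypergraphs have two further properties. Their maximum degree is 4, and their vertices can be split into pairs so that all edges but one contain a pair. One exceptional edge is the least possible, since without it the game is a draw.

Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:general} proves three lemmas about hypergraphs with one exceptional edge. The reduction is in Section \ref{sec:complexity}, and Section \ref{sec:conclusion} states the questions that remain.

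\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

A \emph{hypergraph} $H=(V,E)$ consists of a finite set of vertices and a family of nonempty subsets of it, called edges. It is \emph{$k$-uniform} if all its edges have size $k$. The \emph{degree} of a vertex is the number of edges that contain it.

We borrow the names of the players from \cite{GS}. Left (he) moves first and Right (she) moves second. A move consists in picking an unpicked vertex, which the player then \emph{owns}. The first player to \emph{fill} an edge, that is, to own all of its vertices, wins. If the vertices run out first, the game is drawn. A \emph{position} is given by the vertices owned by each player and by the player to move. A player \emph{threatens} an unpicked vertex if picking it would fill an edge. A position is \emph{safe} if Right has a strategy from that position which prevents Left from winning.

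We use the classical pairing argument \cite{HJ} in the following form (see also \cite[Lemma 3.5]{GS}).

\begin{lemma}[Pairing Strategy]\label{lem:pairing}
Suppose that, in some position, $\Pi$ is a family of disjoint two-element sets of unpicked vertices, and that every edge with no vertex of Right contains a member of $\Pi$. Then the position is safe.
\end{lemma}

\begin{proof}
Whenever Left is the first to play in a member of $\Pi$, Right picks its other vertex. Otherwise she plays arbitrarily. Left never owns a whole member of $\Pi$.
\end{proof}

\subsection{Decision problems}

The problem \makermaker{$k$} asks whether Left has a winning strategy, from the empty board, on a given hypergraph of rank at most $k$. It belongs to \PSPACE\ \cite[Proposition 2.1]{GS}.

The problem \QBF\ asks whether a given formula
\[
\psi=Q_1x_1\cdots Q_nx_n\ \bigwedge_{j=1}^m(\ell_{j,1}\vee\ell_{j,2}\vee\ell_{j,3})
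\]
is true, where each $Q_i$ is $\exists$ or $\forall$ and each $\ell_{j,\alpha}$ is a literal. It is \PSPACE-complete \cite{SM}. We view it as a game in which $x_1,\ldots,x_n$ receive their values in order, the existential ones from Satisfier and the universal ones from Falsifier. If $\psi$ is true, Satisfier can ensure that every clause is satisfied. Otherwise, Falsifier can ensure that some clause is not.

\section{General results}\label{sec:general}

\subsection{Almost paired hypergraphs}

A 3-uniform hypergraph is \emph{almost paired} if its vertex set is partitioned into two-element sets, called \emph{pairs}, so that exactly one edge contains no pair. That edge is the \emph{goal edge}, and its vertices are the \emph{goal vertices}. The two vertices of a pair are \emph{partners}, and $\bar x$ denotes the partner of $x$.

Every other edge can be written in a unique way as $P\cup\{x\}$, where $P$ is a pair and $x\notin P$. We represent this edge by the \emph{arrow} $x\to P$, and we say that $x$ \emph{arms} $P$. A player who owns $x$ is also said to arm $P$. Such an edge can only be filled by a player who owns a whole pair. The degree of a vertex is the number of arrows entering its pair, plus the number of arrows leaving the vertex, plus one if it is a goal vertex.

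A pair is \emph{free} if neither of its vertices is picked, and \emph{split} if each player owns one of them. A move in a free pair is \emph{forcing} if the player who makes it arms that pair, and \emph{slow} otherwise. A forcing move threatens the partner of the picked vertex. To \emph{reply} to a move is to pick that partner. Two kinds of positions will matter.
\begin{itemize}[noitemsep]
\item A position is \emph{balanced} if Left is to move and every pair is free or split.
\item A position is \emph{open} if it results from a balanced position by a slow move of Left. The pair in which he has played is the \emph{pending} pair.
\end{itemize}
Suppose that Right plays a forcing move in an open position, and that Left replies with a vertex which does not arm the pending pair. Then the position is open again, with the same pending pair: it is the same as if this exchange had taken place before the slow move.

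\subsection{Elementary strategic principles}

The lemmas of this subsection hold in any almost paired hypergraph.

\begin{lemma}[Threats]\label{lem:threats}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item Suppose that all of Right's vertices lie in split pairs and that none is a goal vertex. Then she has no threat, and her next move can only create one if it is forcing. In particular, she must reply to a forcing move of Left, or lose.
\item In an open position, Left has no threat outside the goal edge. In particular, if he owns at most one goal vertex, he must reply to a forcing move of Right, or lose.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P\cup\{x\}$ be an edge with no vertex of Left. Then $P$ is not split, so it is free, and Right owns no vertex of this edge except possibly $x$. To own two of its vertices after one move, she must own $x$ and play in $P$, which is a forcing move. After one move she also owns at most one goal vertex.

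(ii) Suppose that Left owns two vertices of $P\cup\{x\}$ and Right owns none. Then $P$ is neither free nor split, so it is pending. Hence Left owns only one vertex of $P$, and he owns $x$. But then his move in $P$ was not slow.
\end{proof}

\begin{lemma}[Blocking the Goal]\label{lem:block}
The following positions are safe:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item a balanced position in which Right owns a goal vertex;
\item an open position in which Right arms a free pair that contains a goal vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lem:pairing} to the free pairs. For (ii), Right picks the goal vertex in question, which is a forcing move. By Lemma \ref{lem:threats}(ii), Left now has no threat at all, so he must reply. This fills no edge, as he owns no whole pair. Right picks the remaining vertex of the pending pair, and (i) applies.
\end{proof}

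The next lemma lets Left play a slow move without losing the initiative. We say that a pair $Q$ \emph{guards} a pair $P$ if both vertices of $Q$ arm $P$.

\begin{lemma}[Guarded Pair]\label{lem:guard}
Consider a balanced position in which Right owns no goal vertex. Let $P$ and $Q$ be free pairs such that $Q$ guards $P$, and let $\mathcal I$ be the set of free pairs other than $P$ and $Q$ that Right arms. Suppose that the vertices of the pairs in $\mathcal I$ arm only split pairs, and that no pair in $\mathcal I\cup\{Q\}$ contains a goal vertex. Then Left can pick any given $x\in P$ and go on either to win, or to reach a balanced position in which the newly split pairs are $P$ and possibly some members of $\mathcal I\cup\{Q\}$.
\end{lemma}

\begin{proof}
After Left picks $x$, Right has no threat, by Lemma \ref{lem:threats}(i). She has four options.
\begin{itemize}[noitemsep]
\item She picks $\bar x$. The position is as required.
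\item She plays in a member of $\mathcal I$. Left replies. She arms no new free pair, so she faces the same options again, with one pair fewer in $\mathcal I$.
\item She plays in $Q$. Left replies and thereby threatens $\bar x$. She has no threat, so she must pick $\bar x$ or lose. The position is then as required.
\item She plays any other move. It is not forcing, so it creates no threat. Left picks $\bar x$, threatens both vertices of $Q$, and wins.\qedhere
\end{itemize}
\end{proof}

\section{Complexity results}\label{sec:complexity}

\begin{theorem}\label{thm:main}
\makermaker{$3$} is \PSPACE-complete, even when restricted to 3-uniform hypergraphs that are almost paired and have maximum degree 4.
\end{theorem}

In the language of \cite{GS}, achievement positional games thus remain \PSPACE-complete when both players have the same edges and all edges have size 3. Our reduction turns a formula with $n$ variables and $m$ clauses into a hypergraph with $O(n+m)$ vertices, which gives the following corollary. For comparison, evaluating all positions solves the game in time $3^{|V|}|V|^{O(1)}$.

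\begin{corollary}
Under the Exponential Time Hypothesis, \makermaker{$3$} cannot be solved in time $2^{o(|V|)}$, even for the hypergraphs of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
Applied to formulas with only existential quantifiers, the reduction would solve 3-SAT in time $2^{o(n+m)}$. The hypothesis rules this out \cite{IPZ}.
\end{proof}

We now prove Theorem \ref{thm:main}. Fix an instance $\psi$ of \QBF. We build a hypergraph $H$ on which Left wins if and only if $\psi$ is true. As in \cite{GS}, we describe an intended line of play, called regular play, and then deal with deviations from it.

\subsection{Idea of the construction}

We first encode $\psi$ as a game in which a token moves through a digraph. This step is a variant of Schaefer's reduction to Geography \cite{Sch}, and token games were previously simulated by positional games in \cite{Koe,Gal}. Using a vertex picked earlier to enable a forcing move is the principle of the guide-edges of \cite{GS}. What differs here is the way Left is constrained: Right only threatens to \emph{draw}, by blocking the goal edge.

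Each node of the digraph has a vertex called its \emph{key}, whose partner is its \emph{trigger}. From any key, a sequence of forcing moves, the \emph{ladder}, leads to the vertex $t$ of the goal edge $\{s,t,z\}$. A key is therefore enough for Right to draw. It is not enough for Left to win, because he must also find the time for a slow move on $s$.

When Left takes the key of a node, Right receives the trigger, which gives her access to the key of the next node. Left must then take that key before she does, and so he is dragged through the digraph. Some triggers also give access to a second key. If Left does not already own it, he faces two problems at once and the game is drawn. This tests the clauses, and it also tests that Left started at the beginning. If he passes every test, Right runs out of threats and he has time to pick $s$.

\subsection{Definition of the game}

\textbf{The digraph.} We speak of nodes and arcs for digraphs. A \emph{block} is an acyclic digraph with one source and one sink, for instance a single node. Given disjoint blocks $A$ and $B$, the block $A\cdot B$ is obtained by adding an arc from the sink of $A$ to the source of $B$. The block $[A\mid B]$ has four new nodes: a \emph{fork}, two \emph{exits} and a \emph{junction}. Its new arcs go from the fork to both exits, from one exit to the source of $A$, from the other exit to the source of $B$, and from the sinks of $A$ and $B$ to the junction. We use two versions of it:
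\begin{itemize}[noitemsep]
\item $[A\mid B]_L$ is $[A\mid B]$, and its fork belongs to Left;
\item $[A\mid B]_R$ is $a\cdot b\cdot[A\mid B]$, and its fork belongs to Right. Here $a$ and $b$ are two new nodes, the \emph{approach nodes} of that fork.
\end{itemize}

For each literal $\ell$, let $A_\ell$ be a directed path made of one unnamed node followed by a node $p_{j,\alpha}$ for each $(j,\alpha)$ such that $\ell_{j,\alpha}=\ell$. Let $B_i=[A_{x_i}\mid A_{\neg x_i}]_L$ if $x_i$ is existential, and $B_i=[A_{x_i}\mid A_{\neg x_i}]_R$ if it is universal. With new nodes $q_{j,\alpha}$, $\sigma$, $\sigma'$ and $\tau$, set
\[
C_j=\bigl[\,q_{j,1}\mid[\,q_{j,2}\mid q_{j,3}\,]_L\,\bigr]_L
\qquad\text{and}\qquad
D=\sigma\cdot\sigma'\cdot B_1\cdots B_n\cdot C_1\cdots C_m\cdot\tau .
\]
The digraph $D$ has $N=O(n+m)$ nodes. Every node $v$ other than $\tau$ and the forks has a unique out-neighbor $v^+$. Each node $v$ \emph{demands} the following set of nodes:
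\[
\dem(v)=\begin{cases}
\{v^+,p_{j,\alpha}\}&\text{if }v=q_{j,\alpha},\\
\{\sigma,\sigma'\}&\text{if }v=\tau,\\
\{a,b\}&\text{if $v$ is a fork of Right with approach nodes $a,b$},\\
\varnothing&\text{if $v$ is a fork of Left},\\
\{v^+\}&\text{otherwise.}
\end{cases}
\]
When $\dem(v)$ has two elements, neither is a fork or an exit, since $q_{j,\alpha}^+$ is a junction.

A token is placed on some node and follows arcs until it reaches $\tau$. At each fork, the owner of the fork chooses the exit. The walk \emph{fails at} $v$ if, when the token is on $v$, the set $\dem(v)$ consists of two nodes that have not been visited. In particular, a walk fails at a fork of Right if and only if it starts there.

\begin{claim}\label{cl:token}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item If $\psi$ is true and the token starts on $\sigma$, then Left can ensure that, for every node $v$ of the walk, each element of $\dem(v)$ is an earlier node of the walk or the next one.
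\item If $\psi$ is false then, wherever the token starts, Right can ensure that the walk fails at some node.
\end{enumerate}
\end{claim}

\begin{proof}
A walk from $\sigma$ or $\sigma'$ crosses $B_1,\ldots,B_n$ in order. Declare a literal $\ell$ true if the walk goes through $A_\ell$. Then Left sets the existential variables, Right sets the universal ones, and $p_{j,\alpha}$ is visited if and only if $\ell_{j,\alpha}$ is true. In each $C_j$, the walk visits exactly one node $q_{j,\alpha}$, chosen by Left.

For (i), Left plays as Satisfier and then chooses a true literal in each clause. The nodes demanded by $\tau$ and by the forks of Right are always earlier nodes of a walk from $\sigma$.

For (ii), if the token starts on $\sigma$ or $\sigma'$, Right plays as Falsifier, and the walk fails in the block of a falsified clause. From any other start, $\sigma$ and $\sigma'$ are never visited, so the walk fails at $\tau$.
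\end{proof}

\textbf{The hypergraph.} The vertex set of $H$ is the disjoint union of the following pairs.
\begin{itemize}[noitemsep]
\item For each node $v$, a \emph{relay pair} $R_v=\{r_v,\bar r_v\}$ and a \emph{key pair} $K_v=\{k_v,\bar k_v\}$. We call $k_v$ a \emph{key} and $\bar k_v$ a \emph{trigger}.
\item For each fork $v$, with exits $u$ and $u'$, a \emph{choice pair} $Y_v=\{y_u,y_{u'}\}$.
\item Pairs $W_1,\ldots,W_N$.
\item Four pairs $S=\{s,\bar s\}$, $T=\{t,\bar t\}$, $Z=\{z,\bar z\}$ and $U$.
\end{itemize}
The \emph{pairs of} a node $v$ are $R_v$, $K_v$ and, if $v$ is a fork, $Y_v$. We set $W_{N+1}=T$ and call $W_1,\ldots,W_{N+1}$ the \emph{rungs} of the ladder. We also number the nodes $v_1,\ldots,v_N$ arbitrarily.

The goal edge is $\{s,t,z\}$. The other edges are given by the following arrows.
\begin{enumerate}[label=(E\arabic*),noitemsep]
\item For each node $v$: $R_v$ guards $K_v$, and $\bar k_v\to R_u$ for each $u\in\dem(v)$.
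\item For each fork $v$: $k_v\to Y_v$, and $y_u\to R_u$ for both exits $u$ of $v$.
\item For each fork $v$ of Left: $\bar k_v\to Y_v$.
\item For each fork $v$ of Right, with in-neighbor $b$: $\bar k_b\to Y_v$, and $Y_v$ guards $R_v$.
\item For $1\le i\le N$: $k_{v_i}\to W_i$, and $W_i$ guards $W_{i+1}$.
\item $U$ guards $S$, and $\bar s\to Z$, \ $\bar t\to Z$, \ $\bar z\to S$, \ $\bar z\to T$.
\end{enumerate}
The hypergraph $H$ is 3-uniform and almost paired. It has $O(n+m)$ vertices and can be built in polynomial time.

\begin{claim}\label{cl:degree}
The maximum degree of $H$ is 4.
\end{claim}

\begin{proof}
A node is demanded by at most two nodes, a fork by only one, and an exit by none. Hence at most three arrows enter a relay pair. A trigger $\bar k_v$ arms a choice pair only if $|\dem(v)|\le1$, so at most two arrows leave a trigger. The other upper bounds in the table below are read directly from (E1)--(E6).
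\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
Pair & $R_v$ & $K_v$ & $Y_v$ & $W_i$, $i\le N$ & $S$, $T$ & $Z$ & $U$\\\hline
Arrows entering the pair & 3 & 2 & 2 & 3 & 3 & 2 & 0\\\hline
Other edges at each of its vertices & 1 & 2 & 2 & 1 & 1 & 2 & 1\\\hline
\end{tabular}
\end{center}
Each column sums to at most 4, and $t$ has degree 4.
\end{proof}

\subsection{Regular play}

In \emph{regular play}, the token starts on $\sigma$, and the following moves are made when it is on a node $v$.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item If $v$ is not a fork of Right, Left picks $k_v$. Right may play in $R_v$, in which case Left replies. Then Right picks $\bar k_v$.
\item If $v$ is a fork of Right, Left picks $r_v$. Right may play in $Y_v$, in which case Left replies. Then Right picks $\bar r_v$, Left picks $k_v$, and Right replies.
\item If $v$ is a fork and $Y_v$ is still free, Left plays in $Y_v$ and Right replies.
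\end{enumerate}
If $v$ is a fork, the token then moves to the exit $u$ such that \emph{Right} owns $y_u$. Otherwise it moves to $v^+$, unless $v=\tau$.

\begin{claim}\label{cl:left}
If $\psi$ is true, then Left has a winning strategy on $H$.
\end{claim}

\begin{proof}
Left steers the token as in Claim \ref{cl:token}(i). We show that, unless he wins earlier, he can ensure the following whenever the token arrives on a node $v$:
\begin{itemize}[noitemsep]
\item the position is balanced, and all picked vertices lie in pairs of earlier nodes of the walk;
\item Left owns the key of every earlier node;
\item at every earlier fork, Right owns the vertex $y_u$ of the exit $u$ that was taken.
\end{itemize}
This holds at the start. Suppose that it holds at $v$, and consider the pairs that Right arms. Her relay vertices arm split key pairs. Her choice vertices arm relay pairs of $v$ or of earlier nodes. By Claim \ref{cl:token}(i), the relay pairs armed by her triggers also belong to $v$ or to earlier nodes. Her triggers arm no free choice pair, except $Y_v$ if $v$ is her fork. Thus, apart from $R_v$, and from $Y_v$ if $v$ is her fork, every free pair that she arms is the relay pair of an earlier node. The vertices of such a pair arm only a split key pair.

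If $v$ is not a fork of Right, Left picks $k_v$ and applies Lemma \ref{lem:guard} with $P=K_v$ and $Q=R_v$. If $v$ is a fork of Right, he picks $r_v$ and applies that lemma with $P=R_v$ and $Q=Y_v$. He then plays the forcing move $k_v$, to which Right must reply by Lemma \ref{lem:threats}(i). In both cases, he wins or reaches a balanced position in which he owns $k_v$.

If $v$ is a fork and $Y_v$ is still free, Left now plays a forcing move in $Y_v$, and Right must reply. At his own fork, $Y_v$ is indeed still free, so he can give her the vertex $y_u$ of the exit $u$ that he wants. At a fork of Right, he regards whichever vertex of $Y_v$ she ends up with as her choice of exit. The three properties then hold at the next node.

Once $\tau$ has been treated, the only free pairs that Right arms are relay pairs of visited nodes. Left picks $s$ and applies Lemma \ref{lem:guard} with $P=S$ and $Q=U$. Unless he wins, he reaches a balanced position in which he owns $s$, while $Z$ and all rungs are free. One of his keys arms some $W_i$, so he can play forcing moves in $W_i,\ldots,W_N$ in turn, and Right must reply to each. Finally he picks $t$, which threatens both $\bar t$ and $z$. Right has no threat, so Left wins.
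\end{proof}

\subsection{Optimality of regular play}

It remains to show that, if $\psi$ is false, Left cannot win by any line of play. We begin with three claims about safe positions, which hold for every $\psi$.

\begin{claim}\label{cl:goal}
Consider a balanced position in which $Z$ is free, one of $S$ and $T$ is split, and the other is free. Then every slow move of Left leads to a safe position.
\end{claim}

\begin{proof}
Say that $T$ is split and $S$ is free. The other case is identical with the letters exchanged. If Right owns $t$, she replies and Lemma \ref{lem:block}(i) applies. So suppose that she owns $\bar t$, and hence arms $Z$. If Left plays outside $Z$, Lemma \ref{lem:block}(ii) applies. If he picks $\bar z$, she replies and Lemma \ref{lem:block}(i) applies.

If he picks $z$, she picks $s$. She now has a vertex in the goal edge, in $Z\cup\{\bar t\}$, and in every edge that contains $S$ or a split pair. Each remaining edge is $Z\cup\{\bar s\}$ or contains a free pair. Lemma \ref{lem:pairing} applies to the free pairs together with $\{\bar s,\bar z\}$.
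\end{proof}

We say that Right \emph{holds the ladder} if, for some $i\le N+1$, she arms $W_i$ and the rungs $W_i,\ldots,W_{N+1}$ are all free.

\begin{claim}\label{cl:ladder}
The following positions are safe:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item an open position in which Right holds the ladder, the pending pair is not a rung, and Left owns at most one goal vertex;
\item a balanced position in which $S$, $Z$ and $U$ are free, and either $T$ is split or Right holds the ladder.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Right plays forcing moves in $W_i,\ldots,W_N$ in turn (none if $i=N+1$). Left must reply to each, by Lemma \ref{lem:threats}(ii). His replies arm only rungs, so the position stays open. She then arms the free pair $T$, and Lemma \ref{lem:block}(ii) applies.

(ii) If Right owns $t$, Lemma \ref{lem:block}(i) applies. Otherwise Left does not own $\bar t$, so by (E6) he arms none of $S$, $Z$, $U$. If $T$ is split, Right replies to all his forcing moves, which leaves these three pairs free. At his first slow move, Claim \ref{cl:goal} applies.

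Now suppose that Right holds the ladder from $W_i$. She replies to every forcing move and to every move in a rung. If this splits $T$, we are in the previous case. If it splits some $W_j$ with $i\le j\le N$, she holds the ladder from $W_{j+1}$. Otherwise she still holds it from $W_i$. Any other move of Left is a slow move outside the rungs, after which (i) applies.
\end{proof}

A balanced position is \emph{clean} if $S$, $Z$, $U$ and all rungs are free. The empty board is clean. In a clean position, every move in $S$, $Z$ or $U$ is slow.

\begin{claim}\label{cl:punish}
Suppose that Left plays in a pair $P$ from a clean position. The resulting position is safe in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $P$ is a rung, or Left has picked a trigger;
\item the move is slow and, after it, Right arms a free key pair $K_v$;
\item the move is slow and, after it, there is a node $v$ such that $R_v$ and $K_v$ are free and Right arms $R_v$.
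\end{enumerate}
\end{claim}

\begin{proof}
(i) Right replies. Either $T$ is now split or she holds the ladder, so Claim \ref{cl:ladder}(ii) applies. In the other two cases, we may therefore assume that $P$ is not a rung.

(ii) Right picks $k_v$, and Left must reply, by Lemma \ref{lem:threats}(ii). She now holds the ladder. If $\bar k_v$ does not arm $P$, the position is open and Claim \ref{cl:ladder}(i) applies. Otherwise $P$ is a relay pair or a choice pair. She picks its remaining vertex, and Claim \ref{cl:ladder}(ii) applies.

(iii) Right picks $r_v$, and Left must reply. His vertex $\bar r_v$ arms only $K_v$, which is not $P$. Hence the new position also results from a clean position by a slow move in $P$, and (ii) applies to it.
\end{proof}

\begin{claim}\label{cl:right}
If $\psi$ is false, then the empty board is safe.
\end{claim}

\begin{proof}
We describe how Right plays until she reaches a position already known to be safe. By Claim \ref{cl:punish}(i), we may assume that Left never plays in a rung or picks a trigger from a clean position. Right keeps track of a token, whose starting node depends on Left's first move. At her forks she follows Claim \ref{cl:token}(ii), so the walk is bound to fail.

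Call a node \emph{fresh} if all its pairs are free and Left arms none of them. The following fact, read from (E1)--(E5), shows which nodes remain fresh after a move of Left.
\begin{quote}
$(*)$ Apart from the trigger, the vertices in the pairs of a node $v$ arm only rungs and pairs of $v$, except for the arrows $y_u\to R_u$ when $v$ is a fork with exit $u$.
\end{quote}
We say that the game \emph{stands at} $v$ if the position is clean, the token is on $v$, the walk has not failed before $v$, and there is a set of \emph{old} nodes such that:
\begin{enumerate}[label=(\alph*),noitemsep]
\item the old nodes are the nodes visited before $v$, and possibly some forks and exits that cannot be reached from $v$;
\item every node that is not old is fresh;
\item the choice pair of every old fork is split;
\item Right arms $R_v$, and she also arms $Y_v$ if $v$ is her fork.
\end{enumerate}
As $D$ is acyclic, $v$ and all nodes reachable from it are then fresh.

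A forcing move of Left on a relay vertex or on the key of an old node is called \emph{idle}. Right always replies to idle moves. By $(*)$, this keeps the position clean, keeps fresh nodes fresh, and has no effect on the pairs of $v$. There are finitely many idle moves, and we skip them in the four steps below.

\medskip
\emph{Step 1: Left must play at the token.} Suppose that the game stands at $v$. By (b) and (c), all of Left's forcing moves are idle, so he eventually plays a slow move in some pair $P$. If $P\notin\{R_v,K_v\}$, Claim \ref{cl:punish}(iii) applies. So assume that $P\in\{R_v,K_v\}$. We go to Step 2 if $v$ is a fork of Right, and to Step 3 otherwise.

\medskip
\emph{Step 2: Right chooses an exit.} Let $u$ be the exit given by her strategy, and let $u'$ be the other one. She plays the forcing move $y_u$, Left must reply by Lemma \ref{lem:threats}(ii), and she picks the remaining vertex of $P$. She moves the token to $u$ and declares $v$ and $u'$ old. The only in-neighbor of $u'$ is $v$, so $u'$ cannot be reached from $u$. She arms $R_u$, and by $(*)$ the game stands at $u$.

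\medskip
\emph{Step 3: Right obtains the trigger.} Right replies in $P$. If $P=K_v$, she now owns $\bar k_v$. If $P=R_v$, both players now arm the free pair $K_v$, and Left's next non-idle move is either $k_v$ or a slow move outside $K_v$. In the second case, Claim \ref{cl:punish}(ii) applies. In the first case she replies. We may thus assume that the position is clean, that Right owns $\bar k_v$, and that all nodes other than $v$ and the old ones are fresh. We go to Step 4.

\medskip
\emph{Step 4: the walk fails or moves on.} There are three cases.
\begin{itemize}
\item \emph{The walk fails at $v$.} The two nodes of $\dem(v)$ are unvisited and are neither forks nor exits. By (a) they are not old, so they are fresh. Right arms both of their relay pairs. The only arrows that enter the pairs of these two nodes from outside come from triggers. Hence both nodes stay fresh as long as Left plays forcing moves and Right replies. His first slow move leaves both pairs of at least one of them free, and Claim \ref{cl:punish}(iii) applies.

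\item \emph{The walk does not fail at $v$, and $v$ is not a fork.} Then $v\ne\tau$, since the walk must fail somewhere. Right moves the token to $v^+$ and declares $v$ old. Her trigger $\bar k_v$ arms $R_{v^+}$, and it also arms $Y_{v^+}$ if $v^+$ is her fork. So the game stands at $v^+$.

\item \emph{The node $v$ is a fork of Left.} Both players arm the free pair $Y_v$. Only a trigger arms $R_v$, so Left's next non-idle move is either in $Y_v$ or slow. If he picks $y_{u'}\in Y_v$, Right replies with $y_u$, moves the token to $u$, and declares $v$ and $u'$ old. As in Step 2, the game stands at $u$.

Suppose instead that he plays a slow move in a pair $P'$. Each vertex of $Y_v$ arms only the relay pair of its own exit, so we can name the exits $u$ and $u'$ so that $y_{u'}$ does not arm $P'$. Right plays the forcing move $y_u$, and Left must reply. The position is the one that would have arisen if Left had picked $y_{u'}$, Right had replied, and Left had then played his slow move in $P'$. Right treats it as such, and continues from Step 1 at $u$.
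\end{itemize}

\emph{The first move.} It remains to treat each opening of Left other than a rung or a trigger.
\begin{itemize}
\item He plays in $R_v$ or picks $k_v$, for some node $v$. Right starts the token on $v$, with no old node, and goes directly to Step 3, which does not use (d). This is the only way to reach Step 4 at a fork of Right. In that situation the walk starts at this fork and fails there, so the three cases of Step 4 are exhaustive.
\item He picks $y_{u'}\in Y_v$, for some fork $v$. Right replies with $y_u$, starts the token on $u$, and declares $v$ and $u'$ old. The game stands at $u$.
\item He plays in $U$. Right picks $s$. No edge contains the pair $U$, so Lemma \ref{lem:pairing} applies to the free pairs.
\item He picks $\bar s$ or $\bar z$. Right replies, and Lemma \ref{lem:block}(i) applies.
\item He picks $s$ or $z$. Right replies. Left arms no pair, so his second move is slow. If he opened with $s$, Claim \ref{cl:goal} applies. If he opened with $z$, then Right arms both $S$ and $T$. One of them is still free after his second move, and Lemma \ref{lem:block}(ii) applies.
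\end{itemize}
Each pass through the steps reaches a safe position or moves the token along an arc. Since $D$ is acyclic, a safe position is eventually reached.
\end{proof}

By Claims \ref{cl:left} and \ref{cl:right}, Left has a winning strategy on $H$ if and only if $\psi$ is true. Together with Claim \ref{cl:degree} and membership in \PSPACE, this proves Theorem \ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

The problem \makermaker{$k$} is solvable in polynomial time for $k\le2$ and is \PSPACE-complete for every $k\ge3$. Adding one edge to a hypergraph that is drawn by pairing is already enough to make the outcome hard to decide.

The rank and the number of exceptional edges in Theorem \ref{thm:main} are both as small as possible, unless $\textsf{P}=\PSPACE$. We do not know whether the same holds for the degree: our result leaves open the 3-uniform hypergraphs of maximum degree 2 or 3.

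Our construction also relies on distinct edges sharing two vertices. It would be interesting to determine the complexity of the game on \emph{linear} 3-uniform hypergraphs, in which two edges share at most one vertex, as they do in Tic-Tac-Toe.

\end{document}
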